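# Condensation kinetics of light: From a thermal spectrum to a single mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive how long a photon gas in a dye microcavity takes to condense after a pump pulse. From the multimode master equation, including quantum noise, dye depletion and losses, we prove a limit law for the mode populations. The spectral wing thermalizes early. The ground mode, however, is selected only on a time $\tau_c$ that exceeds the reabsorption time by the ratio of thermal energy to trap level spacing. The equilibrium condensate number is reached if and only if both cavity loss and dye decay are slow compared with $\tau_c$, and the crossover is obtained in closed form. Reabsorption that is faster than loss is thus not sufficient for condensation. A speed limit for the spatially resolved rate equations extends this conclusion to off-center pumping.

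---

A Bose gas in equilibrium below its critical temperature has two signatures: a thermal distribution of excited particles, and the macroscopic occupation of one state. Both have been observed for photons in dye-filled microcavities [1], where absorption and re-emission couple the light to a room-temperature reservoir. When such a gas is created suddenly, the two signatures need not appear together, and a finite photon lifetime may leave time for only one of them.

Schmitt *et al.* [2] followed this process in real time. They measured a thermalization time $\tau_{\rm th}=0.37(5)\,\tau_{\rm abs}$, where $\tau_{\rm abs}$ is the dye reabsorption time, and concluded that a condensate forms when thermalization is faster than cavity loss. Kirton and Keeling provided a microscopic model [3] and extended it to inhomogeneous pumping [4]. Frequency-dependent relaxation at fixed dye excitation is treated in Ref. [5]. Later work found slow mode competition [6], single-mode formation jitter [7] and, numerically, thermal plateaus in multimode cavities [8]. In ordinary multimode dye lasers, slow spectral narrowing and noise-dominated mode intensities are familiar from intracavity spectroscopy [9,10]. We borrow that picture, together with the idea that early noise acts as a random initial condition [11]. To our knowledge, neither a limit law for the formation of the photon condensate nor a necessary and sufficient condition for it has been derived. The difficulty is that a diverging number of nearly degenerate modes compete for one reservoir, long after the initial amplification has ended.

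Consider $M$ molecules, a fraction $f$ of which is excited, in a two-dimensional harmonic trap of frequency $\Omega$. We write $\delta=\hbar\Omega/k_BT$ and count one polarization. Mode $i$ belongs to a level $k_i=0,1,\dots$ of degeneracy $k_i+1$. Its energy above the cutoff is $u_i=k_i\delta\le U$ in units of $k_BT$, and it holds $n_i$ of the $N$ photons. The populations in the master equation of Ref. [3] form a Markov process with rates

$$
\begin{aligned}
&\text{emission: } E_if(n_i+1), &&\text{absorption: } A_i(1-f)n_i,\\
&\text{mirror loss: } \Gamma_in_i, &&\text{dye decay: } \gamma Mf .
\end{aligned}\tag{1}
$$

Here $E_i=E(u_i)$ and $\Gamma_i=\Gamma h(u_i)$, where $E$ and $h$ are arbitrary positive Lipschitz functions and $h(0)=1$. The Kennard-Stepanov relation reads $A_i=ze^{u_i}E_i$, and $A_0=1/\tau_{\rm abs}$. Neglecting correlations gives the rate equation of Ref. [2].

The ground mode becomes transparent at $f_c=z/(1+z)$. A short uniform pulse prepares an empty cavity with $f=f_p>f_c$, so that $N_p=M(f_p-f_c)$ excitations are available for a condensate. At fixed $U,z,E,h,f_p$ we take the limit

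$$
\delta\to0,\qquad \ln(1/\delta)\ll\ln M\ll1/\delta,\qquad (\Gamma+\gamma)\tau_{\rm abs}\to0 .\tag{2}
$$

For $\Omega/2\pi=37$ GHz, $T=300$ K and $M\sim10^8$ [2,5], the three numbers in the middle condition are 5, 18 and 169. The last condition means that the criterion of Ref. [2] is met by an arbitrarily wide margin.

We first give the evolution of the spectrum. All proofs are in the Supplemental Material. Define

$$
\tau_c=\frac{\tau_{\rm abs}}{1-f_c}\,\frac{k_BT}{\hbar\Omega},\tag{3}
$$

and suppose that $\Gamma\tau_c\to a$ and $\gamma\tau_cf_c/(f_p-f_c)\to b$, with $a$ and $b$ finite. Let

$$
\nu(s)=e^{-as}-\frac ba\,(1-e^{-as}),
$$

which is read as $1-bs$ for $a=0$. Then at every $s>0$ with $\nu(s)>0$, the photon number obeys $N(s\tau_c)/N_p\to\nu(s)$ and

$$
\frac{n_i(s\tau_c)}{N_p}\;\longrightarrow\;\nu(s)\,\frac{\xi_ie^{-k_is}}{\sum_j\xi_je^{-k_js}} .\tag{4}
$$

The $\xi_i$ are independent exponential random variables of unit mean, which stay fixed during one shot. The convergence is in distribution, jointly for any finite set of modes and times.

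The wing is thermal much earlier. At any time with $\tau_{\rm abs}\ln M\ll t\le s\tau_c$, a mode of energy $u_i\to u>0$ has thermal number statistics with the Bose-Einstein mean $1/(e^u-1)$. The dye and emission spectra enter Eq. (4) only through $\tau_c$ and $f_c$.

Averaging Eq. (4) with $1/x=\int_0^\infty e^{-vx}dv$ gives the mean condensate fraction

$$
\Phi(s)=\int_0^\infty\frac{dv}{(1+v)^2}\prod_{k\ge1}\left(1+ve^{-ks}\right)^{-(k+1)},\tag{5}
$$

which increases from 0 to 1. For $s\ll1$ one has $\Phi\simeq s^2$, and the peak at the cutoff is shared by about $(\tau_c/t)^2$ modes. For $s\gg1$ one has $1-\Phi\simeq2se^{-s}$. This exceeds the noise-free value, obtained by setting all $\xi_i=1$, by a factor $s$. Quantum noise thus affects the mean condensate fraction even though the photon number is macroscopic.

To decide whether a condensate ever forms, we use the yield $Y=\sup_{t\ge0}\langle n_0(t)\rangle/N_p$. It obeys

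$$
Y\to\sup_{s>0}\,\nu(s)\Phi(s)\quad\text{for finite }a,b,\qquad\quad Y\to0\quad\text{for }(\Gamma+\gamma)\tau_c\to\infty .\tag{6}
$$

The supremum equals 1 for $a=b=0$ and lies strictly between 0 and 1 otherwise. Consequently

$$
Y\to1\quad\Longleftrightarrow\quad(\Gamma+\gamma)\,\tau_{\rm abs}\ll\frac{\hbar\Omega}{k_BT}.\tag{7}
$$

In the whole range $\delta\ll(\Gamma+\gamma)\tau_{\rm abs}\ll1$, photons are reabsorbed many times before they are lost, and yet the ground mode never collects a finite share of them.

These results have a simple interpretation. After the pulse, all low-lying modes amplify spontaneous emission at nearly the same rate, which produces the amplitudes $\xi_i$. The growth stops when the dye is clamped at $f_c$. Absorption and stimulated emission then almost cancel, and mode $i$ is left with the net loss rate

$$
(1-f_c)A_i(1-e^{-u_i}).
$$

In the wing this is of order $1/\tau_{\rm abs}$, but near the cutoff it is only $k_i/\tau_c$.

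The same rate is consistent with the measured prefactor. For flat emission, no loss and a dye held at $f_c\ll1$, the rate equation gives $n=(1-e^{-\Theta})/(e^u-1)$ with $\Theta=(e^u-1)t/\tau_{\rm abs}$. The logarithmic slope of $n(u)$ deviates from equilibrium by the fraction $\Theta/(e^\Theta-1)$. The 1% criterion of Ref. [2] is then met at $t=6.5\,\tau_{\rm abs}/(e^u-1)$. This equals $0.37\,\tau_{\rm abs}$ at $u\approx2.9$, near the high-energy end of the recorded range $u\lesssim3.5$, where the slope was fitted.

Within the rate equation, the delay can also be bounded at finite parameters and for any uniform pump history. Take flat emission, as assumed in Ref. [2], together with $\Gamma_i\le\Gamma$ and $U\ge2$. Starting from an empty cavity, every function $f(t)$ then gives

$$
\frac{n_0(t)}{N(t)}\le1.001\left(\frac{\hbar\Omega}{k_BT}\right)^2\left(\frac t{\tau_{\rm abs}}+\frac32\right)^2 .\tag{8}
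$$

For the 571 nm data of Ref. [2], the quoted $\tau_{\rm th}=65$ ps corresponds to $\tau_{\rm abs}\approx180$ ps. Hence $\tau_c\approx30$ ns, while the photon lifetime is 540 ps. Equation (8) limits the ground-mode fraction to less than 0.1% after one photon lifetime, and to about 2% after 4 ns. In the model used to interpret that experiment, a peak at the cutoff must therefore consist of many modes, with adjacent levels only 0.04 nm apart.

Next we allow the dye excitation to vary in space, as it does for an off-center pump or after spatial hole burning. We use the spatially resolved rate equations of Ref. [4],

$$
\dot n_i=\int|\psi_i|^2j_i\,d^2r-\Gamma_in_i,\qquad
\rho\,\partial_tf=-\sum_i|\psi_i|^2j_i-\gamma\rho f ,\tag{9}
$$

with $j_i=E_if(\mathbf r)(n_i+1)-A_i[1-f(\mathbf r)]n_i$. The $\psi_i$ are Hermite-Gauss modes, $\rho$ is the areal density of molecules, and lengths are in oscillator units.

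Let the initial state be arbitrary, with $X$ excitations in total. Let $D$ be the central disk $r^2<\ln(1/\delta)$, and let

$$
Q=n_0(0)+\rho\int_D[f(\mathbf r,0)-f_c]_+\,d^2r
$$

be the excess deposited there directly. Then for $\delta\le1/e$ and all times

$$
n_0(t)\le Q+\min\!\left(t,\frac1\Gamma\right)\left[E_0+C\,\frac X{\tau_{\rm abs}}\sqrt{\delta\ln(1/\delta)}\right],\tag{10}
$$

where $C$ depends only on $U,z,E,h$. If the occupations within each level stay within a fixed factor of one another, the square root can be replaced by $\delta\ln(1/\delta)$, which recovers the scale $\tau_c$ up to a logarithm.

The bottleneck here is geometric. Only molecules inside the ground mode can feed it. Modes that overlap well with these molecules are hardly absorbed, and strongly absorbed modes hardly overlap with them. At any fixed value of $\Gamma\tau_{\rm abs}$, however small, the share of the excitations that reabsorption brings into the ground mode therefore vanishes as $\delta\to0$.

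A solvable approximation indicates that hole burning by itself only postpones condensation. Suppose the dye follows the local light intensity instantaneously, and drop losses and spontaneous emission. To lowest order in $u_i$, Eq. (9) then has the exact solution

$$
\frac{n_i}N=(1-q)^2q^{k_i},\qquad \frac t{\tau_c}=-\ln q+\frac\pi2-2\arctan q .\tag{11}
$$

Compared with $q=e^{-t/\tau_c}$ for a uniform dye, the initial cooling rate is halved and the total delay is at most $\pi\tau_c/2$. Unlike Eqs. (4), (6), (8) and (10), this result rests on an adiabatic elimination whose error we have not bounded.

To conclude, thermalization and condensation of a pulsed photon gas occur on different timescales, which are separated by the factor $k_BT/\hbar\Omega$. For a uniformly excited dye, Eqs. (4)–(7) give the complete crossover and replace the comparison of reabsorption and loss by a necessary and sufficient condition. For a spatially resolved dye we have obtained a necessary condition only. Equation (9) omits coherences between modes, so the mode-locked oscillations seen in Ref. [2] are not covered, and neither is continuous pumping.

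The predictions could be tested in tightly confining cavities [12], where single levels are resolved and $\tau_c$ can be tuned across the photon lifetime. Single-shot spectra should show ratios $n_i/n_0$ that differ from pulse to pulse but decay at the reproducible rates $k_i/\tau_c$. It remains open whether mode competition raises the general bound (10) to the full scale $\tau_c$.

## Supplemental Material

Time is measured in units of $\tau_{\rm abs}$. The positive constants $c,C$ may change from line to line. They are independent of $\delta$, $M$ and the mode, whereas $C_i$ may depend on the level $k_i$. "Almost always" means with probability tending to 1 in the limit (2). We write $x_\pm=\max(\pm x,0)$.

### A. Drifts and noise

Define

$$
S_i=E_i+A_i,\quad d_i=\frac{A_i}{S_i}-f_c,\quad w=f-f_c,\quad x_i=\frac{n_i}M,\quad y=w+\sum_ix_i .
$$

The excess excitation $y$ starts at $y_p=f_p-f_c$ and never increases, and $\sum x_i\le1$. The Kennard-Stepanov relation gives

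$$
cu_i\le d_i\le Cu_i,\qquad S_id_i=(1-f_c)A_i(1-e^{-u_i}).\tag{S1}
$$

With $J_i=S_i(w-d_i)x_i+E_if/M$, the generator $\mathcal L$ of the process (1) satisfies

$$
\mathcal Lx_i=J_i-\Gamma_ix_i,\qquad \mathcal Lw=-\sum_iJ_i-\gamma f,\qquad \mathcal Ly=-\sum_i\Gamma_ix_i-\gamma f.\tag{S2}
$$

We will also use $F=w^2/2+\sum_id_ix_i$.

Fix $R>0$ and $0<\eta<y_p$, on which the constants in Secs. A–E may depend, and put $\zeta=M^{-1/4}$. There are $O(\delta^{-2})$ modes, and every fixed power of $1/\delta$ is $M^{o(1)}$. Hence $\sum E_i/M\le\zeta$ and $\zeta\tau_c\to0$.

The total jump rate is $O(M)$, and $w,y,F$ jump by $O(1/M)$. Up to time $R\tau_c$ their martingale parts therefore have variance $O(\tau_c/M)$. By Doob's inequality they almost always stay below $\zeta$ in modulus.

Since $\mathcal LN\le C(N+\delta^{-2})$, the quantity $e^{-Ct}(N+\delta^{-2})$ is a positive supermartingale. Thus almost always $N<M^{1/2}$ up to $t_1=c\ln M$, for a small enough $c$.

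Let $t_*$ be the first time at which $y\le\eta$, or $t=R\tau_c$, or one of these bounds fails. The last alternative has vanishing probability.

### B. The accumulated gain is not lost

Let $g_i=S_i(w-d_i)-\Gamma_i$ be the net gain and $G_i(t)=\int_0^tg_i$. Integrating $\mathcal Ly$ gives

$$
\int_0^{t_*}\Big(\sum_i\Gamma_ix_i+\gamma f\Big)dt\le2.\tag{S3}
$$

If $t<t_*$ and $w\le0$, then $\sum x_i\ge\eta$, so $\mathcal Lw\ge c|w|-\zeta-\gamma f$. Let $m$ be the martingale part of $w$, and put $v=(m-w-\zeta)_+$. This function is absolutely continuous, $v(0)=0$, and $w_-\le v+2\zeta$. Where $v>0$ we have $w\le-v$, and so

$$
\dot v\le-cv+\zeta+\gamma f .
$$

Integration and Eq. (S3) give $\int_0^{t_*}w_-\le C$.

If $g_0<0$, then $w<\Gamma/S_0\le\eta/2$. Hence $\sum x_i\ge\eta/2$ and $\Gamma\le C\sum\Gamma_ix_i$. It follows that $(g_0)_-\le S_0w_-+C\sum\Gamma_ix_i$, and therefore $\int_0^{t_*}(g_0)_-\le C$.

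Before $\min(t_1,t_*)$ we have $w\ge\eta-M^{-1/2}$, so that $g_0\ge c$. Together these bounds give

$$
e^{-G_0(t)}\le C\beta(t),\qquad \beta(t)=e^{-ct}+M^{-c},\qquad t\le t_*.\tag{S4}
$$

### C. Freezing of the amplitudes

We have $g_i-g_0=(S_i-S_0)w-S_id_i-(\Gamma_i-\Gamma)$. By Eq. (S1), the Lipschitz conditions and $\Gamma\to0$,

$$
-Cu_i\le g_i-g_0\le u_i(C|w|-c).\tag{S5}
$$

For a mode of fixed level, $|G_i-G_0|\le Ck_i\delta t\le C_i$, and so $e^{-G_i}\le C_i\beta$.

Consider $Z_i=n_ie^{-G_i}$, stopped at $t_*$. Its drift is $E_ife^{-G_i}\le C_i\beta$, which implies $\langle Z_i\rangle\le C_i$. The variance of its martingale part accumulates at a rate of at most

$$
C(n_i+1)e^{-2G_i}\le C_i(Z_i+1)\beta .
$$

For any fixed $t_0$, Doob's inequality then gives

$$
\Big\langle\sup_{t\ge t_0}|Z_i(t)-Z_i(t_0)|^2\Big\rangle\le C_ie^{-ct_0}+o(1).\tag{S6}
$$

On the fixed interval $[0,t_0]$, $f\to f_p$ uniformly in probability, and almost always $t_*>t_0$. Any finite set of modes therefore converges there to independent birth-death processes with rates $E_0f_p(n+1)$ and $A_0(1-f_p)n$.

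This is the linear amplifier [13]. Started from vacuum, it has a geometric distribution of mean $\kappa(e^{gt_0}-1)$, with $g=S_0y_p$ and $\kappa=E_0f_p/g$. Also $G_i(t_0)\to gt_0$. Letting $t_0\to\infty$ in Eq. (S6), we obtain

$$
Z_i(t)\to\kappa\,\xi_i\qquad\text{uniformly for }t\ge t_1,\tag{S7}
$$

jointly in distribution for any finite set of modes.

In particular, $G_0(t_*)=\ln(n_0/Z_0)\le2\ln M$ almost always. Since $S_0\int_0^tw=G_0+\Gamma t$ and $\int w_-\le C$, almost always

$$
\int_0^{t_*}|w|\,dt\le C(\ln M+\Gamma t_*).\tag{S8}
$$

### D. Proof of the limit law

Let $a$ and $b$ be finite, so that $\Gamma,\gamma=O(\delta)$. We work on the event (S8), on which $\int|w|\le C\ln M$.

*Clamping.* Integrating $\mathcal Lw$ gives $\int_0^{t_*}\sum S_id_ix_i\le C\ln M$, and therefore $\int_0^{t_*}F\le C\ln M$. From Eq. (S2),

$$
\mathcal LF\le-\sum_iS_i(w-d_i)^2x_i+\gamma|w|+C\zeta .
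$$

Since $\gamma\ln M\to0$, we have $F(t)\le F(t')+o(1)$ for all $t'\le t<t_*$. Averaging over $t'$ gives

$$
F(t)\le C\,\frac{\ln M}t+o(1).\tag{S9}
$$

*Photon number.* Equation (S2) can be written as

$$
\mathcal Ly=-\Gamma y-\gamma f_c+O(\delta)\Big(|w|+\sum_id_ix_i\Big).
$$

The last term integrates to $O(\delta\ln M)\to0$. By Gronwall's inequality, $y(s\tau_c)=y_p\nu(s)+o(1)$ uniformly up to $t_*$.

Given $s$ with $\nu(s)>0$, choose $R>s$ and $\eta<y_p\nu(s)$. Then almost always $t_*>s\tau_c$. By Eq. (S9), $N/M=y-w\to y_p\nu(s)$.

*Low modes.* For a fixed level, Eqs. (S1) and (S8) give $G_i-G_0\to-k_is$ at $t=s\tau_c$. With Eq. (S7),

$$
n_ie^{-G_0}\to\kappa\,\xi_ie^{-k_is}.\tag{S10}
$$

*High modes.* To sum Eq. (S10) over all modes, we need a bound that is uniform in $i$. Define

$$
\hat G_i(t)=G_i(t)+\max_{t'\le t}\big[G_0(t')/2-G_i(t')\big].
$$

The added term is nondecreasing, and $\hat G_i\ge G_0/2$. By Eq. (S4), the drift of $n_ie^{-\hat G_i}$ is at most $C\beta^{1/2}$. Stopped at $t_*$, this quantity therefore has mean at most $C$, uniformly in $i$. Furthermore,

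$$
\hat G_i(t)-G_0(t)=\max_{t'\le t}\Big[\int_{t'}^t(g_i-g_0)-\tfrac12G_0(t')\Big].
$$

Take $t=s\tau_c$ and distinguish two cases. For $t'\le t/2$, Eqs. (S4), (S5) and (S8) bound the bracket by

$$
C+u_i(C\ln M-ct/2)\le C-ck_is .
$$

For $t'\ge t/2$, Eq. (S9) gives $w=o(1)$ on $[t',t]$. The integral is then nonpositive, and the bracket is at most $C-c\ln M$.

Hence $\sum_{k_i>K}n_ie^{-G_0}$ is almost always bounded by a random variable whose mean is at most

$$
C\sum_{k>K}(k+1)e^{-cks}+C\delta^{-2}M^{-c}.
$$

This vanishes if first $\delta\to0$ and then $K\to\infty$. Thus $Ne^{-G_0}\to\kappa\sum_j\xi_je^{-k_js}$, and dividing Eq. (S10) by this proves Eq. (4). The argument is unchanged if $s$ is replaced by a sequence converging to $s$.

*Wing.* Let $\ln M\ll t\le s\tau_c$ and $u_i\to u>0$. By Eq. (S9), $f=f_c+o(1)$ on $[t/2,t]$. On this interval $n_i$ can be coupled between two birth-death processes with rates $\lambda(n+1)$ and $\mu n$, whose constant ratios $\lambda/\mu$ are arbitrarily close to $e^{-u}$. Both forget their initial value, which is at most $M$, within a time $O(\ln M)$. Their stationary laws are geometric with ratio $\lambda/\mu$, which proves the statement about the wing.

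### E. Proof of the criterion

Put $B=(\sum x_i-y_+)_+$. Where $B>0$ we have $w\le-B$ and $\sum x_i\ge B$, so $\mathcal L\sum x_i\le-cB^2+\zeta$. The mean rate of decrease of $y_+$ is at most $C(\Gamma+\gamma)$. Therefore

$$
\mathcal LB^2\le-cB^3+C(\Gamma+\gamma+\zeta).
$$

Since $B(0)=0$ and $\langle B^3\rangle\ge\langle B^2\rangle^{3/2}$, we obtain, without any stopping time,

$$
n_0/M\le y_++B,\qquad \sup_{t\ge0}\langle B^2\rangle\to0.\tag{S11}
$$

Let $a$ and $b$ be finite. Equation (4) and bounded convergence give the lower bound on $Y$ in Eq. (6). For the upper bound, take nearly maximizing times $t$, and pass to a subsequence on which $t/\tau_c\to s\in[0,\infty]$. There are three cases.

1. If $0<s<\infty$ and $\nu(s)>0$, then $\langle n_0\rangle/N_p\to\nu(s)\Phi(s)$.

2. If $s=\infty$ or $\nu(s)\le0$, we use Eq. (S11) and the monotonicity of $y$. They bound the limit by $\nu(s')$ for every $s'<s$ with $\nu(s')>0$. The infimum of these bounds is 0, except for $a=b=0$, where it is $1=\sup\Phi$.

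3. If $s=0$, then $G_i-G_0\to0$ for every fixed level. Take any finite set $I$ of modes that contains the ground mode. On the event $t_1\le t<t_*$, Eq. (S7) gives
$$
\frac{n_0}M\le\frac{n_0}{\sum_In_i}\to\frac{\xi_0}{\sum_I\xi_i},
$$
which has mean $1/|I|$. For $t<\min(t_1,t_*)$ we have $n_0<M^{1/2}$. For $t\ge t_*$ we almost always have $n_0/M\le\eta+B$. Since $I$ and $\eta$ are arbitrary, the limit is 0.

Now let $(\Gamma+\gamma)\tau_c\to\infty$. Before $t_*$,

$$
\sum_i\Gamma_ix_i+\gamma f\ge c\Gamma(\eta-w)+\gamma(f_c+w)\ge(\Gamma+\gamma)(c-C|w|).
$$

Equations (S3) and (S8) then give, almost always,

$$
t_*\le\frac C{\Gamma+\gamma}+C\ln M=o(\tau_c).
$$

The argument of case 3 now applies to every $t$, so $Y\to0$. This proves Eq. (6). Equation (7) follows by passing to subsequences on which $a$ and $b$ converge in $[0,\infty]$.

### F. Arbitrary pump history

The rate equation $\dot n_i=g_in_i+E_if$ has the solution

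$$
n_i(t)=\int_0^tE_if(t')\,e^{G_i(t)-G_i(t')}dt'.
$$

For $E_i=E_0$ and $\Gamma_i\le\Gamma$ we have $g_i-g_0\ge-(e^{u_i}-1)$, whatever the value of $f$. Hence $n_i\ge n_0\exp[-t(e^{u_i}-1)]$.

Bound the sum over levels from below by an integral, substitute $v=e^u-1$, and use $\ln(1+v)/(1+v)\ge ve^{-3v/2}$. This gives

$$
\frac N{n_0}\ge\frac1{\delta^2}\int_0^Uu\,e^{-t(e^u-1)}du\ge\frac{1-(1+L)e^{-L}}{\delta^2(t+3/2)^2},
$$

with $L=(t+3/2)(e^U-1)$. For $U\ge2$ we have $L>9.5$ and $(1+L)e^{-L}<8\times10^{-4}$, which proves Eq. (8).

### G. Spatially resolved dye

For a constant $\bar n\ge0$ define

$$
V=(n_0-\bar n)_++\rho\int_Dw_+\,d^2r,\qquad \theta_i=\int_D|\psi_i|^2d^2r .
$$

Write $j_i=S_i(w-d_i)n_i+E_if$, and let $D_+$ be the part of $D$ on which $w>0$. On $D_+$ we have $-j_i\le S_id_in_i$ for every $i$.

When $n_0>\bar n$, the exchange with the ground mode on $D_+$ cancels between the two terms of $V$. On the rest of $D$ we have $j_0\le E_0$. Outside $D$ we have $j_0\le E_0(n_0+1)$, and the weight of $|\psi_0|^2$ there is exactly $\delta$. When $n_0\le\bar n$, only the second term of $V$ contributes. In both cases, for almost every $t$,

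$$
\dot V\le(E_0-\Gamma\bar n)_++E_0\delta\,n_0+C\delta\sum_ik_i\theta_in_i.\tag{S12}
$$

To estimate $\theta_i$, let $\phi_m$ be a normalized Hermite function. The expression $\phi_m'^2+(2m+1-x^2)\phi_m^2$ has derivative $-2x\phi_m^2$, and by Stirling's formula it is at most $C\sqrt{m+1}$ at $x=0$. Thus $\phi_m^2\le C/\sqrt{m+1}$ for $x^2\le m+1/2$.

With $r_0^2=\ln(1/\delta)$, it follows that

$$
p_m=\int_{-r_0}^{r_0}\phi_m^2\,dx\le\frac{Cr_0}{\sqrt{m+1}} .
$$

For $r_0^2>m+1/2$ this holds trivially, because $p_m\le1$. The mode $(m,k-m)$ has $\theta_i\le p_mp_{k-m}$, and so

$$
\theta_i\le\frac{Cr_0}{\sqrt{k_i+1}},\qquad \sum_{k_i=k}\theta_i\le Cr_0^2 .
$$

Since $k_i\le U/\delta$, the last two terms of Eq. (S12) are at most $Cr_0\sqrt\delta\,N$. If the occupations within each level are comparable, they are at most $Cr_0^2\delta N$.

The total number of excitations decreases at a rate of at least $c\Gamma N$, so $\int_0^tN\le CX\min(t,1/\Gamma)$. Integrating Eq. (S12) with $\bar n=0$ for $t\le1/\Gamma$, and with $\bar n=E_0/\Gamma$ otherwise, proves Eq. (10).

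Finally, the approximations stated before Eq. (11) impose $\sum_i|\psi_i|^2j_i=0$ at every point. With $s=t/\tau_c$, Eq. (9) becomes

$$
\frac{d\ln n_i}{ds}=\int|\psi_i|^2\,\bar k\,d^2r-k_i,\qquad \bar k(\mathbf r)=\frac{\sum_jk_jn_j|\psi_j|^2}{\sum_jn_j|\psi_j|^2},
$$

where the sums run over all levels. For $n_j\propto q^{k_j}$, Mehler's formula gives

$$
\sum_jq^{k_j}|\psi_j|^2=\frac{e^{-r^2(1-q)/(1+q)}}{\pi(1-q^2)},\qquad \bar k=\frac{2q^2}{1-q^2}+\frac{2qr^2}{(1+q)^2}.
$$

Because $\int r^2|\psi_i|^2d^2r=k_i+1$, the growth rate is an affine function of $k_i$, and the exponential form is preserved. Comparing the coefficients of $k_i$ gives

$$
\frac{d\ln q}{ds}=-\frac{1+q^2}{(1+q)^2},
$$

whose solution with $q\to1$ as $s\to0$ is Eq. (11).

## References

[1] J. Klaers, J. Schmitt, F. Vewinger, and M. Weitz, Nature **468**, 545 (2010).

[2] J. Schmitt, T. Damm, D. Dung, F. Vewinger, J. Klaers, and M. Weitz, Phys. Rev. A **92**, 011602(R) (2015); arXiv:1410.5713.

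[3] P. Kirton and J. Keeling, Phys. Rev. Lett. **111**, 100404 (2013); Phys. Rev. A **91**, 033826 (2015).

[4] J. Keeling and P. Kirton, Phys. Rev. A **93**, 013829 (2016).

[5] J. Schmitt, J. Phys. B **51**, 173001 (2018).

[6] B. T. Walker, H. J. Hesten, H. S. Dhar, R. A. Nyman, and F. Mintert, Phys. Rev. Lett. **123**, 203602 (2019).

[7] B. T. Walker, J. D. Rodrigues, H. S. Dhar, R. F. Oulton, F. Mintert, and R. A. Nyman, Nat. Commun. **11**, 1390 (2020).

[8] M. Janning, R. Kramer, A. Abouelela, M. Turaev, J. Kroha, and S. Ray, arXiv:2603.21927.

[9] S. A. Kovalenko, Kvantovaya Elektron. **8**, 1271 (1981).

[10] V. M. Baev, T. Latz, and P. E. Toschek, Appl. Phys. B **69**, 171 (1999).

[11] A. D. Barbour, K. Hamza, H. Kaspi, and F. C. Klebaner, Adv. Appl. Probab. **47**, 1190 (2015); A. D. Barbour, P. Chigansky, and F. C. Klebaner, arXiv:1510.04819.

[12] B. T. Walker *et al.*, Nat. Phys. **14**, 1173 (2018).

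[13] K. Shimoda, H. Takahasi, and C. H. Townes, J. Phys. Soc. Jpn. **12**, 686 (1957).
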